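# Annihilators in Cocommutative Hopf Algebras and the Locally Finite Part of the Adjoint Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a cocommutative Hopf algebra over an arbitrary field, and let $D$ be the locally finite part of its adjoint representation. We prove that $D$ controls all linear identities of $H$ and all annihilators of ideals of $H$. In particular, $H$ is prime or semiprime exactly when $D$ is $H$-prime or $H$-semiprime. For pointed $H$, the results on annihilators hold in smash products over arbitrary prime algebras. As an application, every noetherian cocommutative Hopf algebra has an artinian classical quotient ring.

## 1. Introduction

If $G$ is a group, then much of the ring theory of $kG$ is decided inside the subgroup of elements with finitely many conjugates. The underlying fact is that a linear identity
$$a_1xb_1+\cdots+a_nxb_n=0\qquad\text{for all }x\in kG$$
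is always a consequence of identities whose coefficients are supported on that subgroup. This "$\Delta$-method" leads to Connell's criterion for $kG$ to be prime [7] and to Passman's criterion for it to be semiprime [13, Chapter 4]. Now the span of the subgroup in question is the sum of the finite dimensional submodules of the adjoint representation, and this sum $D$ makes sense in every Hopf algebra $H$. It is therefore natural to ask whether the $\Delta$-method is valid for all cocommutative Hopf algebras. We show that it is.

Bergen and Passman developed the method for ordinary and restricted enveloping algebras [2, 3], and Montgomery and Passman for crossed products of groups over prime rings [12]. Bergen took up general cocommutative Hopf algebras in [1], proving in characteristic zero that $D$ is a Hopf subalgebra. Kolb, Lorenz, Nguyen, and Yammine removed the restriction on the characteristic [8]. To our knowledge, it has remained open whether $D$ controls identities and annihilators in this generality. The obstacle is that, in positive characteristic, a cocommutative Hopf algebra need not be built from grouplike and primitive elements. The distribution algebras of formal groups are the standard examples.

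To describe our main theorem, let $H$ be a cocommutative Hopf algebra, and let $A$ be an $H$-module algebra. Suppose either that $A$ is finite dimensional, or that $A$ is prime and $H$ is pointed. We prove in (2.6) that the left or right annihilator of any ideal of $A\#H$ is generated by its intersection with $A\#D$. Three consequences follow:

(a) Every linear identity of $H$ follows from identities with coefficients in $D$; see (3.1).

(b) The algebra $A\#H$ is prime, or semiprime, if and only if $A\#D$ is $H$-prime, or $H$-semiprime; see (3.2).

(c) Over an algebraically closed field of positive characteristic, the criteria of Connell and Passman hold for $H$, with finite dimensional normal Hopf subalgebras replacing finite normal subgroups, provided the primitive elements of $D$ are algebraic; see (3.4). The proviso cannot be dropped, by (3.5).

A further application concerns the open question of whether every noetherian Hopf algebra has an artinian classical quotient ring (cf. [5, Question 4.6]). The answer is known to be affirmative for group algebras (see [4]), for affine PI Hopf algebras [20], and for residually finite dimensional Hopf algebras [16]. For finite Gelfand–Kirillov dimension it follows from recent work of Zhao and Zhou [21, 4.8]. We settle the cocommutative case in (3.6), with no further hypotheses. The noncocommutative case is not addressed.

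Our proof retains Passman's idea of using conjugation to move the part of an element lying outside $D$ away from a fixed finite set. It also retains the passage to leading terms used by Bergen and Passman. The new ingredient is the linear map of (2.4), which extracts leading terms without a Poincaré–Birkhoff–Witt basis and treats grouplike and infinitesimal directions together.

## 2. Control of Annihilators

This section leads to (2.6), and the essential step is (2.5).

**2.1 Preliminaries.** Throughout, $k$ is a field and $H$ is a cocommutative Hopf algebra over $k$, with comultiplication $\Delta(h)=\sum h_1\otimes h_2$, counit $\varepsilon$, and antipode $S$. We freely permute Sweedler indices and use $S^2=\mathrm{id}$. Our general reference is [11].

(i) Let $A$ be a left $H$-module algebra, and put $E=A\#H$. The adjoint action
$$h\cdot y=\sum h_1yS(h_2)\qquad(h\in H,\ y\in E)$$
makes $E$ an $H$-module algebra. It agrees with the diagonal action on $A\otimes H$. Submodules for this action will be called *stable*. The comultiplication, counit, and antipode of $H$ are $H$-linear. So is the algebra homomorphism $\rho=\mathrm{id}\otimes\Delta\colon E\to E\otimes H$, whose iterates we write as
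$$\rho_r(y)=\sum y_0\otimes y_1\otimes\cdots\otimes y_r.$$
If $B\subseteq E$ is stable, then $HB=BH$. Its left annihilator is then also stable, because $(h\cdot a)b=\sum h_1\cdot\big(a\,(S(h_2)\cdot b)\big)$.

(ii) For an $H$-module $M$, let $M_{\rm fin}$ be the sum of its finite dimensional submodules. Put $D=H_{\rm fin}$, for the adjoint action, and $E'=A\#D$. By [8], $D$ is a normal Hopf subalgebra of $H$, and its formation commutes with extension of the base field. Every finite dimensional subspace of $D$ lies in a finite dimensional stable subcoalgebra of $D$: take the subcoalgebra it generates, and then apply $H$.

(iii) Let $\pi\colon H\to\overline H=H/HD^+$ be the quotient Hopf algebra map, and let $\delta=(\mathrm{id}\otimes\pi)\rho$ be the resulting coaction of $\overline H$ on $E$. Since $H$ is faithfully flat over $D$ [19], the coinvariants of $H$ and $E$ are $D$ and $E'$, respectively [11, 3.4.3]. Moreover, $D\subseteq H$ is a faithfully flat $\overline H$-Galois extension. We need two consequences of Schneider's theorem on such extensions [15, Theorem I].

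First, $H$ is an injective $\overline H$-comodule. Second, a left ideal $I$ of $E$ is an $\overline H$-subcomodule if and only if $I=H(I\cap E')$, and similarly for right ideals. One-sided ideals with this property will be called *controlled*.

(iv) There is an isomorphism $A^{\rm op}\#H\cong E^{\rm op}$ given by the identity on $A$ and by $S$ on $H$. It respects $E'$ and the adjoint action. Hence each statement below about left annihilators has a counterpart on the right.

**2.2** The following lemma takes the place of B. H. Neumann's lemma on groups covered by finitely many cosets. For $r=1$, compare [8, §2.2].

**Lemma.** *Let $N$ and $M$ be $H$-modules, and let $U$ be a finite dimensional subspace of $M$. If a submodule $X$ of $N\otimes M^{\otimes r}$ has zero image in $N\otimes(M/U)^{\otimes r}$, then it has zero image in $N\otimes(M/M_{\rm fin})^{\otimes r}$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $U^\circ$ be the largest submodule of $M$ contained in $U$. Since $U$ is finite dimensional, there is a finite dimensional subcoalgebra $C\ni1$ of $H$ such that
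$$U^\circ=\{m\in M : C\cdot m\subseteq U\}.$$
Put $U_1=S(C)\cdot U$, which is again finite dimensional.

For $c\in H$, let $\alpha(c)$ denote the action of $c$ on the first copy of $M$ alone. Let $\beta(c)$ denote its diagonal action on all the other tensor factors. For $\xi\in X$ and $c\in C$,
$$\alpha(c)\xi=\sum\beta(S(c_1))(c_2\cdot\xi).$$
Since $H\cdot\xi\subseteq X$, the right side has zero image in $N\otimes(M/U)\otimes(M/U_1)^{\otimes(r-1)}$. By the choice of $C$, it follows that $\xi$ has zero image in $N\otimes(M/U^\circ)\otimes(M/U_1)^{\otimes(r-1)}$.

Now apply the induction hypothesis, with $N\otimes(M/U^\circ)$ in place of $N$, and note that $U^\circ\subseteq M_{\rm fin}$. $\square$

**2.3** Until the end of (2.5), assume that $H$ is pointed. Fix a stable subspace $B$ of $E$, with left annihilator $I$. Assume either that $A$ is finite dimensional, or that $A$ is prime and $AB\subseteq B$. The length reduction used below is familiar from the theory of crossed products over prime rings (cf. [12]).

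**Lemma.** *Let $V$ be a finite dimensional subcoalgebra of $H$. There is a finite dimensional subcoalgebra $T\ni1$ of $H$ such that every element of $A\#V$ annihilating $B\cap(A\#T)$ on the left belongs to $I$.*

*Proof.* Let $W_T$ be the left annihilator of $B\cap(A\#T)$ in $A\#V$. The $W_T$ form a downward directed family with intersection $I\cap(A\#V)$, so it suffices to show that this family has a minimal member. That is clear if $A$ is finite dimensional.

In the other case $B\cap(A\#T)$ is a left $A$-module, and so $W_T$ is an $A$-$A$-bimodule. Because $H$ is pointed, $V$ has a basis $v_1,\dots,v_m$ such that
$$\Delta(v_i)\in\gamma_i\otimes v_i+V\otimes V_{i-1},$$
where $\gamma_i$ is grouplike and $V_i$ is the span of $v_1,\dots,v_i$. Thus $v_ix\equiv(\gamma_i\cdot x)v_i$ modulo $A\#V_{i-1}$, for $x\in A$.

Call $i$ a *jump* of $W_T$ if $W_T\cap(A\#V_i)\not\subseteq A\#V_{i-1}$. It is enough to prove that $W_{T'}=W_T$ whenever $W_{T'}\subseteq W_T$ and the two have the same jumps. We show by induction on $i$ that every $y\in W_T\cap(A\#V_i)$ lies in $W_{T'}$.

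We may assume that the coefficient $s\in A$ of $v_i$ in $y$ is nonzero. Choose $y'\in W_{T'}\cap(A\#V_i)$ whose coefficient $s'$ of $v_i$ is nonzero. For every $x\in A$,
$$s'xy-y'\,\big(\gamma_i^{-1}\cdot(xs)\big)\ \in\ W_T\cap(A\#V_{i-1})\ \subseteq\ W_{T'}.$$
Hence $s'Ayb=0$ for all $b\in B\cap(A\#T')$. Since $A$ is prime and $E$ is a free left $A$-module, $yb=0$. Therefore $y\in W_{T'}$. $\square$

**2.4** Let $\Omega\ni1$ be a finite dimensional subcoalgebra of $\overline H$. Let $C\ni1$ be a finite dimensional subcoalgebra of $H$ with $\pi(C)\subseteq\Omega$.

(i) The commutative algebra $\Omega^*$ acts on $C$ by $f\rightharpoonup x=\sum x_1f(\pi(x_2))$. It acts in the same way on every $y\in E$ with $\delta(y)\in E\otimes\Omega$. By cocommutativity,
$$\Delta(f\rightharpoonup x)=\sum(f\rightharpoonup x_1)\otimes x_2=\sum x_1\otimes(f\rightharpoonup x_2).\tag{1}$$
By [11, 5.3.5], every maximal ideal of $\Omega^*$ has the form
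$$\mathfrak m(g)=\{f\in\Omega^*: f(\pi(g))=0\},$$
where $g\in H$ is grouplike and $\pi(g)\in\Omega$.

For such $g$, let $C(g)$ and $\widetilde C(g)$ be the subspaces of $C$ annihilated by $\mathfrak m(g)$ and by $\mathfrak m(g)\mathfrak m(1)$, respectively. Then $C(g)=C\cap gD$, which is a subcoalgebra. By (1), $\mathfrak m(g)\otimes\mathfrak m(1)$ annihilates $\Delta(\widetilde C(g))$, and so
$$\Delta(\widetilde C(g))\subseteq C(g)\otimes C+C\otimes C(1).\tag{2}$$

(ii) Since $1\in C(1)$, there is a linear projection $q\colon C\to C(1)$ with $\varepsilon q=\varepsilon$. Define $\lambda_g\colon C\to H$ by
$$\lambda_g(x)=\sum g^{-1}x_1S(q(x_2)).$$
As $\pi(d)=\varepsilon(d)1$ for $d\in D$, we have
$$\pi(g\lambda_g(x))=\pi(x)\qquad(x\in C).\tag{3}$$

(iii) Let $V$ be a finite dimensional stable subcoalgebra of $D$ containing $C(1)$ and $g^{-1}C(g)$. Let $T\ni1$ be a finite dimensional subcoalgebra of $H$. Put
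$$Y=VT,\qquad U=Y\,S(Y),$$
and fix a linear projection $\tau\colon H\to Y$. Note that $U$ is finite dimensional. Define
$$\theta(y)=\sum y_1S(\tau(y_2)),\qquad \Theta_g(h,x,t)=\sum(h_1\cdot g^{-1})\,\theta\big((h_2\cdot x)t\big),$$
for $y,h\in H$, $x\in C$, and $t\in T$.

**Lemma.** *If $x\in C(g)$, then $\Theta_g(h,x,t)\in U$. If $x\in\widetilde C(g)$, then*
$$\Theta_g(h,x,t)\equiv\varepsilon(t)\;h\cdot\lambda_g(x)\pmod U.$$

*Proof.* The element $\Theta_g(h,x,t)$ is the value at $\Delta(x)$ of the linear map
$$\Psi\colon C\otimes C\to H,\qquad u\otimes v\mapsto\sum\big(h_1\cdot(g^{-1}u)\big)\,t_1\,S\Big(\tau\big((h_2\cdot v)t_2\big)\Big).$$
If $u\in C(g)$, then $H\cdot(g^{-1}u)\subseteq V$, and so $\Psi(u\otimes v)\in VT\,S(Y)=U$. This proves the first assertion.

If $v\in C(1)$, then $(H\cdot v)T\subseteq Y$, so $\tau$ may be omitted. In this case
$$\Psi(u\otimes v)=\sum\big(h_1\cdot(g^{-1}u)\big)\,t_1S(t_2)\,S(h_2\cdot v)=\varepsilon(t)\;h\cdot\big(g^{-1}uS(v)\big).$$
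For $x\in\widetilde C(g)$, it follows from (2) that $\Delta(x)-(\mathrm{id}\otimes q)\Delta(x)\in C(g)\otimes C$. The second assertion follows on applying $\Psi$. $\square$

**2.5 Proposition.** *Retain the hypotheses of (2.3). Let $a\in I$, and suppose that $\delta(a)\in E\otimes\Omega$, where $\Omega\ni1$ is a finite dimensional subcoalgebra of $\overline H$. Then there is a nonzero $f\in\Omega^*$ such that $\mathfrak m(1)f=0$ and $f\rightharpoonup a\in I\cap E'$.*

*Proof.* Let $C$ be the span of $1$ and the right-hand tensor factors of a shortest expression for $\rho(a)$. Then $C$ is a finite dimensional subcoalgebra, $a\in A\#C$, and $\pi(C)\subseteq\Omega$. We use the notation of (2.4).

*Step 1: The choice of $f$.* The algebra $\Omega^*$ is a finite product of local algebras. Multiplying high powers of the maximal ideals other than $\mathfrak m(1)$ gives the local factor at $\mathfrak m(1)$. Multiply this factor by the largest power of $\mathfrak m(1)$ that does not annihilate it. We obtain grouplike elements $g_1,\dots,g_r$, with $r\ge0$ and repetitions allowed, such that
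$$\mathfrak m(g_1)\cdots\mathfrak m(g_r)\ne0,\qquad \mathfrak m(1)\,\mathfrak m(g_1)\cdots\mathfrak m(g_r)=0.\tag{4}$$
Choose $f_i\in\mathfrak m(g_i)$ with $f=f_1\cdots f_r\neq0$.

Let $\eta$ be the image of $\rho_r(a)$ in
$$(A\#C)\otimes C/C(g_1)\otimes\cdots\otimes C/C(g_r).$$
An element of this space is zero exactly when it is sent to zero by every operator in $\mathrm{id}\otimes\mathfrak m(g_1)\otimes\cdots\otimes\mathfrak m(g_r)$. By (1) and (4), it follows that $\eta$ is annihilated by $\mathfrak m(1)$ acting on any one tensor factor. Consequently $\eta$ has a representative
$$\tilde\eta\in(A\#C(1))\otimes\widetilde C(g_1)\otimes\cdots\otimes\widetilde C(g_r).$$

Choose a finite dimensional stable subcoalgebra $V$ of $D$ containing $C(1)$ and all the $g_i^{-1}C(g_i)$. Then choose $T$ as in (2.3). These choices determine $U$ and the $\Theta_{g_i}$. Put
$$\xi=(\mathrm{id}\otimes\lambda_{g_1}\otimes\cdots\otimes\lambda_{g_r})(\tilde\eta)\ \in\ (A\#V)\otimes H^{\otimes r}.$$
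Also put $N=(A\#V)/\big(I\cap(A\#V)\big)$. This is an $H$-module, since $I$ and $A\#V$ are stable.

*Step 2: The submodule $H\cdot\xi$ has zero image in $N\otimes(H/U)^{\otimes r}$.* Fix $h\in H$ and $b\in B\cap(A\#T)$. Define a linear map
$$\Phi\colon(A\#C)\otimes C^{\otimes r}\longrightarrow E\otimes(H/U)^{\otimes r}$$
by
$$\Phi(y\otimes x^1\otimes\cdots\otimes x^r)=\sum(h_0\cdot y)b_0\otimes\Theta_{g_1}(h_1,x^1,b_1)\otimes\cdots\otimes\Theta_{g_r}(h_r,x^r,b_r).$$
Since $\rho$ is multiplicative and $H$-linear, $\Phi(\rho_r(a))$ is the image of
$$\sum\big(1\otimes h_1\cdot g_1^{-1}\otimes\cdots\otimes h_r\cdot g_r^{-1}\big)\;(\mathrm{id}\otimes\theta^{\otimes r})\,\rho_r\big((h_0\cdot a)b\big).$$
This is zero, because $(H\cdot a)b\subseteq IB=0$.

By the first assertion of (2.4), $\Phi(\rho_r(a))$ depends only on $\eta$. Hence $\Phi(\tilde\eta)=0$. By the second assertion of (2.4), $\Phi(\tilde\eta)$ is obtained from $h\cdot\xi$ by multiplying the first tensor factor on the right by $b$ and reducing the others modulo $U$. Since $b\in B\cap(A\#T)$ was arbitrary, the claim follows from the choice of $T$.

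*Step 3: Conclusion.* By (2.2), $\xi$ has zero image in $N\otimes(H/D)^{\otimes r}$. Extend each $f_i$ linearly to $\overline H$, and define $\varphi_i\in H^*$ by $\varphi_i(y)=f_i(\pi(g_iy))$. Since $f_i\in\mathfrak m(g_i)$, the functional $\varphi_i$ vanishes on $D$. Therefore
$$(\mathrm{id}\otimes\varphi_1\otimes\cdots\otimes\varphi_r)(\xi)\in I\cap(A\#V)\subseteq I\cap E'.$$
By (3), $\varphi_i\lambda_{g_i}=f_i\pi$ on $C$, and this functional vanishes on $C(g_i)$. The displayed element is thus equal to
$$(\mathrm{id}\otimes f_1\pi\otimes\cdots\otimes f_r\pi)(\rho_r(a))=f\rightharpoonup a.\qquad\square$$

**2.6** We now drop the standing assumptions of (2.3) and state the main result.

**Theorem.** *Let $H$ be a cocommutative Hopf algebra, let $A$ be an $H$-module algebra, and let $B$ be a stable subspace of $A\#H$, with left annihilator $I$. Assume one of the following:*

(i) *$A$ is finite dimensional.*

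(ii) *$H$ is pointed, $A$ is prime, and $AB\subseteq B$.*

*Then $I=H\big(I\cap(A\#D)\big)$. The corresponding statement holds for right annihilators, with $BA\subseteq B$ in* (ii).

*Proof.* In case (i), the annihilator $I$ and the subalgebra $D$ both commute with extension of scalars. We may then assume that $k$ is algebraically closed, so that $H$ is pointed in either case.

Let $a\in I$, and let $\Omega$ be a finite dimensional subcoalgebra of $\overline H$ with $\delta(a)\in E\otimes\Omega$. We prove that $a\in H(I\cap E')$ by induction on $\dim\Omega$. If $\Omega=0$, then $a=0$. Otherwise $\Omega$ contains $\pi(g)$ for some grouplike $g\in H$. Replacing $a$ by $g^{-1}a$ and $\Omega$ by $\pi(g)^{-1}\Omega$, we may assume that $1\in\Omega$. Let $f$ be as in (2.5), and put $d=f\rightharpoonup a\in I\cap E'$.

Choose $\omega\in\Omega$ with $f(\omega)=1$. Since $\mathfrak m(1)f=0$, we have $\sum\omega_1f(\omega_2)=1$. By the injectivity in (2.1iii), there is a comodule map $\Omega\to H$ sending $1$ to $1$. The image $u$ of $\omega$ under this map satisfies $\delta(u)\in H\otimes\Omega$ and $f\rightharpoonup u=1$.

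Because $d$ is coinvariant, $\delta(a-ud)\in E\otimes\Omega$ and $f\rightharpoonup(a-ud)=0$. In other words,
$$\delta(a-ud)\in E\otimes\ker f.$$
Now $kf$ is an ideal of $\Omega^*$, so $\ker f$ is a proper subcoalgebra of $\Omega$. As $a-ud\in I$, induction gives $a-ud\in H(I\cap E')$, and hence $a\in H(I\cap E')$.

The right-hand statement follows from (2.1iv). $\square$

## 3. Identities, Primeness, and Quotient Rings

Here we derive the applications announced in the introduction.

**3.1** We begin with linear identities. For group algebras and enveloping algebras, the following is the reduction of [13] and [2, 3].

**Theorem.** *Let $H$ be a cocommutative Hopf algebra, and let $b_1,\dots,b_n\in H$. The left $H$-module of rows $(a_1,\dots,a_n)\in H^n$ satisfying*
$$\textstyle\sum_i a_ixb_i=0\qquad\text{for all }x\in H$$
*is generated by rows with entries in $D$. Consequently, the kernel of the natural map $H\otimes H^{\rm op}\to\operatorname{End}_kH$ is generated by its intersection with $D\otimes D^{\rm op}$.*

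*Proof.* Since $xb=\sum(x_1\cdot b)x_2$, the displayed identity is equivalent to the condition that $\sum_ia_i(h\cdot b_i)=0$ for all $h\in H$. Let $A=M_n(k)$ with trivial action, so that $E=M_n(H)$. Let $b\in E$ have first column $(b_i)$ and zeros elsewhere. The first assertion is then (2.6i), applied to $B=H\cdot b$.

For the second assertion, apply the first to the coefficients $a_i$, and then apply its right-hand version to the coefficients $b_i$. $\square$

For example, suppose that $H$ is prime, and let $c$ belong to its extended centroid. Choose $0\ne a\in H$ with $b=ca\in H$. Then $bxa-axb=0$ for all $x\in H$. By the theorem, there are $d,d'\in D$, with $d\ne0$, such that $d'xa-dxb=0$ for all $x\in H$. Hence $d'=cd$. Thus every element of the extended centroid is a ratio of two elements of $D$.

**3.2** Assume either that $A$ is finite dimensional, or that $A$ is prime and $H$ is pointed. For an ideal $J$ of $E$, put $J'=J\cap E'$, and let $J^c$ be the smallest controlled ideal containing $J$. For ideals $L$ and $M$, put
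$$\operatorname{Mid}(L,M)=\{x\in E: LxM=0\}.$$
Recall that an $H$-module algebra is *$H$-prime* if any two nonzero stable ideals have nonzero product. It is *$H$-semiprime* if every nonzero stable ideal has nonzero square.

**Theorem.** (i) *Every ideal $\operatorname{Mid}(L,M)$ is controlled.*

(ii) *If $J_1,\dots,J_n$ are ideals of $E$ with $J_1\cdots J_n=0$, then $J_1^c\cdots J_n^c=0$.*

(iii) *$A\#H$ is prime if and only if $A\#D$ is $H$-prime, and $A\#H$ is semiprime if and only if $A\#D$ is $H$-semiprime.*

*Proof.* (i) Ideals of $E$ are stable, so their annihilators are controlled by (2.6). If $J=\operatorname{Mid}(L,M)$, then $LJM=0$, and so $L^cJM=0$. We may therefore assume that $L$ is controlled, that is, $L=HL'$. Then $J$ consists of those $x$ for which $L'x$ lies in the left annihilator of $M$. This annihilator is an $\overline H$-subcomodule, and the elements of $L'$ are coinvariant. Hence $J$ is a subcomodule.

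(ii) Use (i) to replace one factor at a time.

(iii) If $J_0$ is a stable ideal of $E'$, then $HJ_0=J_0H$ is an ideal of $E$. Thus a zero product of nonzero stable ideals of $E'$ gives a zero product of nonzero ideals of $E$.

Conversely, suppose that $J_1J_2=0$ for nonzero ideals $J_1,J_2$ of $E$. By (ii), the nonzero stable ideals $(J_1^c)'$ and $(J_2^c)'$ of $E'$ have zero product. Taking equal factors gives the semiprime case. $\square$

For $A=k$ the result can be stated as follows: *$H$ is prime if and only if $VW\neq0$ for all nonzero finite dimensional stable subspaces $V$ and $W$, and $H$ is semiprime if and only if $V^2\ne0$ for all such $V$.*

If $H$ is pointed and $D=k$, then $A\#H$ is prime for every prime $A$. This applies whenever $H$ is irreducible and its Lie algebra of primitive elements has no nonzero finite dimensional ideal. One example is the distribution algebra $\bigcup_n\operatorname{Dist}(SL_n)$, in any characteristic.

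**3.3** We next need some information on $D$. Assume that $k$ is algebraically closed of characteristic $p>0$. Then $D$ is the directed union of the stable Hopf subalgebras $K=k\langle Y\rangle$, where $Y$ runs over the finite dimensional stable subcoalgebras of $D$ with $1\in Y=S(Y)$.

By [11, 5.6.4], $K=K^0\#k\Gamma$, where $K^0$ is the irreducible component of $1$ and $\Gamma$ is the group of grouplike elements of $K$. The group $\Gamma$ is generated by the finitely many grouplike elements of $Y$, and its conjugacy classes are finite. Hence its center has finite index, its torsion elements form a finite subgroup $\Gamma^+$, and $\Gamma/\Gamma^+$ is free abelian of finite rank [13, §4.1].

The adjoint action $H\otimes K\to K$ is a coalgebra map, so it carries irreducible components into irreducible components. Therefore both $K^0$ and
$$F=K^0\#k\Gamma^+$$
are stable.

**Lemma.** (i) *$K$ satisfies a polynomial identity.*

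(ii) *If every primitive element of $D$ is algebraic over $k$, then $F$ is finite dimensional.*

*Proof.* Write $Y=\bigoplus Y_\gamma$ as the sum of its irreducible components, and put $W=H\cdot\sum\gamma^{-1}Y_\gamma$. Then $W$ is a finite dimensional stable subspace of $K^0$, and $k\langle W\rangle\Gamma$ is a subalgebra containing $Y$. It follows that $K^0=k\langle W\rangle$, so $K^0$ is affine.

Because $K^0$ is cocommutative, its action on $Y$ defines a Hopf algebra map $\phi\colon K^0\to\mathcal O(GL(Y))^\circ$. The image is irreducible, so it lies in the distribution algebra of $GL(Y)$. That algebra is the union of the finite dimensional Hopf algebras belonging to the Frobenius kernels. As $K^0$ is affine, $\phi(K^0)$ is finite dimensional.

Let
$$Z=\Big\{z\in K^0:\sum z_1\otimes\phi(z_2)=z\otimes1\Big\}$$
be the Hopf kernel. By the Kreimer–Takeuchi theorem [11, 8.3.1], $K^0$ is a finitely generated $Z$-module. The Hopf subalgebra $Z$ acts trivially on $Y$, so $zy=\sum(z_1\cdot y)z_2=yz$ for $z\in Z$ and $y\in Y$. Thus $Z$ is central in $K$.

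(i) The algebra $K$ is a finitely generated module over the commutative subalgebra generated by $Z$ and the center of $\Gamma$. Hence $K$ is PI [9, 13.1.13].

(ii) By the Artin–Tate lemma $Z$ is affine. It therefore suffices to show that each $x\in Z$ is algebraic, and we use induction along the coradical filtration. By the induction hypothesis,
$$\Delta(x)-x\otimes1-1\otimes x\in R\otimes R$$
for some finite dimensional subalgebra $R$ of $Z$. The same then holds for each $x^{p^i}$, with the same $R$. So some nontrivial linear combination of the $x^{p^i}$ is primitive, and hence algebraic. Therefore $x$ is algebraic. $\square$

**3.4** The following contains the theorems of Connell and Passman in characteristic $p$, since a group algebra has no nonzero primitive elements.

**Theorem.** *Let $k$ be algebraically closed of positive characteristic, and let $H$ be a cocommutative Hopf algebra. Suppose that every primitive element of $D$ is algebraic over $k$. The following are equivalent:*

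(i) *$H$ is prime (respectively, semiprime).*

(ii) *$A\#H$ is prime (respectively, semiprime) for every prime $H$-module algebra $A$.*

(iii) *Every finite dimensional normal Hopf subalgebra of $H$ is equal to $k$ (respectively, is semisimple).*

*Proof.* (i) $\Rightarrow$ (iii). Let $F$ be a finite dimensional normal Hopf subalgebra. Its space $\Lambda$ of left integrals is the right annihilator of $F^+$ in $F$. So $\Lambda$ is nonzero and stable, and $F^+\Lambda=0$. If $F\ne k$, then $H$ is not prime, by (3.2). If $F$ is not semisimple, then $\Lambda\subseteq F^+$ by Maschke's theorem. In that case $\Lambda^2=0$, and $H$ is not semiprime.

(iii) $\Rightarrow$ (ii). Let $K$ and $F$ be as in (3.3). In the prime case $F=k$, so $A\#F$ is prime. In the semiprime case $F$ is semisimple. Chin has shown that, over a perfect field, the smash product of a semiprime algebra with a finite dimensional semisimple cocommutative Hopf algebra is semiprime [6]. So $A\#F$ is semiprime.

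Now $A\#K$ is a crossed product of $A\#F$ by the orderable group $\Gamma/\Gamma^+$. If two nonzero ideals of such a crossed product have zero product, then so do their ideals of leading coefficients. Hence $A\#K$ is prime (respectively, semiprime). The same is true of the directed union $A\#D$, and (3.2iii) applies.

(ii) $\Rightarrow$ (i). Take $A=k$. $\square$

**3.5 Remark.** The hypothesis on primitive elements is needed in (3.4), even for restricted enveloping algebras. We claim no novelty for the following example. Let $p>2$, and put
$$H=U(\mathfrak{sl}_2)/(e^p,\ h^p-h).$$
This is the restricted enveloping algebra of $\mathfrak{sl}_2\oplus\mathfrak z$, where $\mathfrak z$ is spanned by the central elements $f^p,f^{p^2},\dots$. A nonzero Lie ideal either contains $f$ or lies in $\mathfrak z$, and in both cases it contains a transcendental element of $H$. So $k$ is the only finite dimensional normal Hopf subalgebra of $H$.

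However, the Casimir element $c=(h+1)^2+4fe$ of $U(\mathfrak{sl}_2)$ satisfies
$$c\,(c^{(p-1)/2}-1)^2=(h^p-h)^2+4e^pf^p;$$
see [14]. Hence the central element $c^{(p+1)/2}-c$ of $H$ has square zero. It is nonzero, because its leading term $(h^2+4ef)^{(p+1)/2}$ is nonzero in $k[e,f,h]/(e^p,h^p)$. Thus $H$ is not semiprime, and in general one must use the criterion of (3.2).

**3.6** We conclude with quotient rings. Three known results will be used.

(a) A noetherian ring has an artinian classical quotient ring if every prime ideal of the form $\operatorname{Mid}(L,M)$, with $LM\ne0$, is a minimal prime. See [18] or [9, §4.4].

(b) An affine noetherian PI Hopf algebra has an artinian classical quotient ring [20, Theorem 0.2].

(c) If an $H$-module algebra has an artinian classical quotient ring, then the action of $H$ extends to that ring. Also, an artinian $H$-prime algebra has no stable ideals other than zero and itself. Both facts are due to Skryabin and Van Oystaeyen [17].

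**Theorem.** *Every noetherian cocommutative Hopf algebra $H$, over any field, has an artinian classical quotient ring.*

*Proof.* Suppose first that $k$ has characteristic zero. Then $H\otimes\bar k$ is a skew group ring over an enveloping algebra, and so is semiprime [12]. Hence $H$ is semiprime, and Goldie's theorem applies.

Now assume that $k$ has positive characteristic. By faithful flatness $D$ is noetherian, and so $D$ is affine by Molnar's theorem [10]. Thus $D\otimes\bar k$ is one of the algebras $K$ of (3.3), and $D$ is PI. By (b) and (c), $D$ has an artinian quotient ring $Q$, which is an $H$-module algebra. Since $D$ is noetherian, ideals of $D$ extend to ideals of $Q$ [9, 2.1.16]. We use the notation of (3.2), with $A=k$.

*Claim: If $P$ is a prime ideal of $H$ such that $P'$ contains no regular element of $D$, then $P'Q\cap D=P'$, and $P'Q$ is maximal among the proper stable ideals of $Q$.*

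If $J_1$ and $J_2$ are stable ideals of $D$ with $J_1J_2\subseteq P'$, then $(HJ_1)(J_2H)\subseteq P$. So $D/P'$ is $H$-prime. The stable ideal $W=P'Q\cap D$ is finitely generated as a left ideal. Hence the stable ideal $\{x\in D: Wx\subseteq P'\}$ contains a regular element, and therefore is not contained in $P'$. It follows that $W=P'$.

Every stable ideal of $Q$ is generated by its stable contraction to $D$, so $Q/P'Q$ is $H$-prime. The claim now follows from (c).

To verify the condition in (a), let $P=\operatorname{Mid}(L,M)$ be prime, with $LM\neq0$. By (3.2i), $P$ is controlled. By (3.2ii), $L^cPM^c=0$. Put $L_0=(L^c)'$ and $M_0=(M^c)'$, so that
$$L_0P'M_0=0\qquad\text{and}\qquad L_0M_0\ne0.$$
If $P'$ contained a regular element of $D$, then $P'Q=Q$, and
$$L_0M_0\subseteq L_0(P'Q)M_0Q=L_0P'M_0Q=0,$$
a contradiction. So the claim applies to $P$.

Finally, let $P_*$ be a minimal prime of $H$ contained in $P$. Some product $P_1\cdots P_n$ of minimal primes of $H$ is zero, and so $P_1^c\cdots P_n^c=0$ by (3.2ii). Hence $P_i\subseteq P_i^c\subseteq P_*$ for some $i$. By minimality these ideals are equal, and thus $P_*$ is controlled.

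Since $P_*'\subseteq P'$, the claim also applies to $P_*$. It gives $P_*'Q=P'Q$, and then $P_*'=P'$. Both primes are controlled, so $P=P_*$. Therefore $P$ is minimal, and the theorem follows from (a). $\square$

## References

1. J. Bergen, *Adjoint actions of cocommutative Hopf algebras*, Contemp. Math. **420** (2006), 25–34.
2. J. Bergen and D. S. Passman, *Delta methods in enveloping rings*, J. Algebra **133** (1990), 277–312.
3. J. Bergen and D. S. Passman, *Delta methods in enveloping rings, II*, J. Algebra **156** (1993), 494–534.
4. K. A. Brown, *Artinian quotient rings of group rings*, J. Algebra **49** (1977), 63–80.
5. K. A. Brown, *Report on AS-Gorenstein Hopf algebras*, arXiv:2605.00774.
6. W. Chin, *Crossed products of semisimple cocommutative Hopf algebras*, Proc. Amer. Math. Soc. **116** (1992), 321–327.
7. I. G. Connell, *On the group ring*, Canad. J. Math. **15** (1963), 650–685.
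8. S. Kolb, M. Lorenz, B. Nguyen, and R. Yammine, *On the adjoint representation of a Hopf algebra*, arXiv:1905.03020.
9. J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Wiley, 1987.
10. R. K. Molnar, *A commutative Noetherian Hopf algebra over a field is finitely generated*, Proc. Amer. Math. Soc. **51** (1975), 501–502.
11. S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.
12. S. Montgomery and D. S. Passman, *Crossed products over prime rings*, Israel J. Math. **31** (1978), 224–256.
13. D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.
14. A. N. Rudakov and I. R. Shafarevich, *Irreducible representations of a simple three-dimensional Lie algebra over a field of finite characteristic*, Math. Notes **2** (1967), 760–767.
15. H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. **72** (1990), 167–195.
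16. S. Skryabin, *Flatness of Noetherian Hopf algebras over coideal subalgebras*, Algebr. Represent. Theory **24** (2021), 851–875.
17. S. Skryabin and F. Van Oystaeyen, *The Goldie theorem for $H$-module algebras*, J. Algebra **305** (2006), 292–320.
18. L. W. Small and J. T. Stafford, *Regularity of zero divisors*, Proc. London Math. Soc. (3) **44** (1982), 405–419.
19. M. Takeuchi, *A correspondence between Hopf ideals and sub-Hopf algebras*, Manuscripta Math. **7** (1972), 251–270.
20. Q.-S. Wu and J. J. Zhang, *Noetherian PI Hopf algebras are Gorenstein*, Trans. Amer. Math. Soc. **355** (2003), 1043–1066.
21. W. Zhao and J. Zhou, *GK-homogeneity and minimal prime factors of noetherian Hopf algebras*, arXiv:2612.02956.
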